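\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Fractional alignment in two dimensions]{Fractional alignment of order $0<\alpha<1$ in two dimensions:\\ the density controls regularity and flocking}
\author{Claude}
\date{Autonomous unpublished manuscript}

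\begin{abstract}
We study the Euler alignment system on $\T^2$ with the singular kernel $|x|^{-(2+\alpha)}$, $0<\alpha<1$, for smooth non-vacuous data of arbitrary size and without symmetry. In this range the dissipation is supercritical, and the conservation law behind the one-dimensional theory is absent. We prove that the density alone decides the fate of the solution. If it stays bounded below and bounded in $C^\beta$ for some $\beta>\alpha(1-\alpha)/2$, then the solution is global and converges exponentially fast, with all its derivatives, to a traveling flock. Nothing is assumed about the velocity, and the threshold never exceeds $1/8$. For arbitrarily small $\beta>0$, the same hypothesis excludes blow-up at the self-similar rate. The proof replaces the missing conservation law by one for the traceless strain.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and statement of main results.}

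The hydrodynamic description of Cucker--Smale alignment \cite{CS} with a singular kernel is the system
\begin{equation}\label{e:main}
\left\{
\begin{aligned}
\rho_t+\n\cdot(\rho u)&=0,\\
u_t+u\cdot\n u&=\cT(\rho,u),
\end{aligned}\right.
\qquad x\in\T^n=(\R/2\pi\Z)^n .
\end{equation}
Functions on the torus are identified with their periodic extensions. With $\delta_zg(x)=g(x+z)-g(x)$, the forcing is the commutator
\begin{equation}\label{e:T}
\cT(f,g)(x)=\int_{\R^n}\phi(z)f(x+z)\,\delta_zg(x)\dd z=\cL(fg)-g\cL f,\qquad \phi(z)=\frac{c_{n,\alpha}}{|z|^{n+\alpha}},
\end{equation}
where $c_{n,\alpha}$ is chosen so that $\cL=-\Lambda^\alpha=-(-\Delta)^{\alpha/2}$.

For $n=1$, smooth data away from vacuum give global solutions that flock. Shvydkoy and Tadmor \cite{ST1,ST2} proved this for $1\le\alpha<2$. For $0<\alpha<1$, global existence is due to Do, Kiselev, Ryzhik and Tan \cite{DKRT}, while \cite{ST3} gave a second proof together with exponential convergence to a traveling wave. This range is the surprising one. If $\rho$ is frozen to a constant, the velocity equation is the fractional Burgers equation, which forms shocks when $\alpha<1$, see \cite{KNS}. Absence of vacuum is essential \cite{Tan}.

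These results all rest on the quantity $e=\n\cdot u-\Lambda^\alpha\rho$, which obeys
\begin{equation}\label{e:e}
e_t+\n\cdot(ue)=(\n\cdot u)^2-\tr\big((\n u)^2\big).
\end{equation}
For $n=1$ the right side vanishes, so the velocity gradient is tied to the density by $|u_x-\Lambda^\alpha\rho|\lesssim\rho$. It also vanishes for unidirectional flows. Their global regularity was proved by Lear and Shvydkoy \cite{LS} for $\alpha>1$, by Li, Miao, Tan and Xue \cite{LMTX} for $\alpha=1$, and recently by Tan and Xue \cite{TX} for $\alpha<1$.

For general flows with $n\ge2$ the source in \eqref{e:e} is quadratic in $\n u$ and has no sign. Global solutions are known near aligned or constant states \cite{S,DMPW}. For large data, a solution is known to continue as long as both $\n\rho$ and $\n u$ are bounded \cite{LS,LRS}. Since the Lipschitz bound on $u$ is assumed there, this criterion does not say whether the velocity can break down on its own, as in the Burgers equation, over a continuous and non-degenerate density.

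We address this question for $n=2$ and $0<\alpha<1$. Let $(\rho_0,u_0)\in C^\infty(\T^2)$ with $\rho_0>0$, and let $(\rho,u)$ be the smooth solution on its maximal interval $[0,T_*)$. Our hypothesis involves the density only:
\begin{equation}\label{e:H}
\rho(x,t)\ge c_0>0,\qquad |\rho(\cdot,t)|_{C^\beta}\le M,\qquad x\in\T^2,\quad 0\le t<T_*.
\end{equation}

\begin{theorem}[Regularity and flocking from the density alone]\label{t:main}
Let $n=2$ and $0<\alpha<1$. Suppose that \eqref{e:H} holds with some
\[
\beta>\tfrac12\alpha(1-\alpha).
\]
Then $T_*=\infty$. Moreover, there is a positive profile $\rho_\infty\in C^\infty(\T^2)$, and for every $k$ there are $C_k,\gamma_k>0$, such that
\begin{equation}\label{e:flock}
|u(\cdot,t)-\bar u|_{C^k}+|\rho(\cdot,t)-\rho_\infty(\cdot-t\bar u)|_{C^k}\le C_ke^{-\gamma_kt},\qquad \bar u=\frac{\int\rho_0u_0\dd x}{\int\rho_0\dd x}.
\end{equation}
\end{theorem}

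Conversely, a global solution satisfying \eqref{e:flock} satisfies \eqref{e:H}. So \eqref{e:H} characterizes the two-dimensional solutions for which the conclusions of \cite{ST3} hold. Since $\alpha(1-\alpha)/2\le1/8$, at a singular time either $\inf\rho$ degenerates or the density leaves every bounded set of $C^\beta$, for each $\beta>1/8$. The threshold tends to zero at both ends of the range of $\alpha$. For comparison, \eqref{e:main} is invariant under
\[
(\rho,u)\mapsto\big(\rho(\mu x,\mu^\alpha t),\ \mu^{\alpha-1}u(\mu x,\mu^\alpha t)\big),
\]
so the scale-invariant exponent for the density is $\beta=0$. Below the threshold we can still exclude the self-similar rate.

\begin{theorem}[No blow-up at the self-similar rate]\label{t:rate}
Let $n=2$ and $0<\alpha<1$. Suppose that \eqref{e:H} holds with some $0<\beta<\alpha/2$ and that $T_*<\infty$. Then for every $\nu<\alpha/(\alpha-2\beta)$,
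\[
\max_{0\le s\le t}|\n u(\cdot,s)|_\infty\ge(T_*-t)^{-\nu}\qquad\text{for all $t$ close to $T_*$.}
\]
In particular, a singularity with $|\n u|_\infty\le C/(T_*-t)$ cannot form over a density that stays bounded below and uniformly H\"older continuous, whatever the exponent.
\end{theorem}

Both theorems are conditional. We do not prove that \eqref{e:H} always holds, so the unconditional large-data problem is not settled here. We also do not claim that the threshold $\alpha(1-\alpha)/2$ is optimal.

The starting point of the proof is that, in two dimensions, the traceless part of $\n u$ is carried by the flow like a density, with no stretching term. This algebraic fact is known. He and Tadmor \cite{HT} used it, through the spectral gap and the vorticity, to obtain critical thresholds for bounded kernels. For singular kernels the gradient of $\cT(\rho,u)$ contains $\alpha$ derivatives of $\rho$, so a direct maximum principle would require $\beta>\alpha$.

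To go below this we split the solution just above the frequency $|\n u|_\infty^{1/\alpha}$, where dissipation overtakes transport. Higher frequencies are controlled by a Schauder-type estimate. For the lower ones we estimate the ratio of filtered strain to filtered density in $L^p$. The transport drops out of this estimate however large it is, and the dissipation absorbs $\alpha/2$ of the derivatives that fall on $\rho$.

Several tools are borrowed. Splitting at a dissipative frequency follows Cheskidov and Shvydkoy \cite{ChS}, and the filtering commutators are those of Constantin, E and Titi \cite{CET}. The lower bounds on the dissipation are variants of the nonlinear maximum principle of Constantin and Vicol \cite{CV}, as used in \cite{ST3}. For the compressible Navier--Stokes equations, a continuation criterion involving only the density was proved in \cite{SWZ} by different means.

\section{Preliminary a priori bounds}

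From now on $n=2$ and $0<\alpha<1$. We write $|\cdot|_p$ for the $L^p(\T^2)$ norm and $[\cdot]_\theta$ for the H\"older seminorm of order $\theta\in(0,1]$. We assume \eqref{e:H} throughout. Lowering $\beta$ if necessary, we may suppose in both theorems that
\begin{equation}\label{e:beta}
0<\beta<\alpha/2 .
\end{equation}
Constants may depend on $\alpha,\beta,c_0,M$, the initial data, and the auxiliary exponents $s,\kappa,p,\e$ introduced below. They never depend on time or on the size of $\n u$.

$\bullet$ (\emph{Local theory}). For every large integer $m$, non-vacuous data in $H^{m+\alpha}\times H^{m+1}$ give a unique local non-vacuous solution in that class. It extends past any finite time up to which $|\n\rho|_\infty+|\n u|_\infty$ stays bounded and $\rho$ stays bounded below \cite{S,LS,LRS}. The criterion does not depend on $m$, so smooth data give a solution that is smooth on $[0,T_*)$.

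$\bullet$ (\emph{Alignment}). Let $V(t)$ be the largest oscillation of a component of $u(\cdot,t)$. The periodization of $\phi$ has a positive minimum $\phi_*$. Evaluating the velocity equation at the extrema of a component gives $\ddt V\le-\gamma V$ with $\gamma=\phi_*\int\rho_0\dd x$, as in \cite{ST2}. Mass and momentum are conserved, so $\bar u$ is an average of $u(\cdot,t)$, and
\begin{equation}\label{e:align}
|u(\cdot,t)-\bar u|_\infty\le Ce^{-\gamma t}.
\end{equation}

$\bullet$ (\emph{Transport of the strain}). The matrix $A=\n u$ solves $A_t+u\cdot\n A+A^2=\n\cT(\rho,u)$. By the Cayley--Hamilton identity, $A^2=(\tr A)A-(\det A)I$. Hence, if $\ell$ is a linear functional on $2\times2$ matrices with $\ell(I)=0$, then $\sigma=\ell(\n u)$ satisfies
\begin{equation}\label{e:sigma}
\sigma_t+\n\cdot(u\sigma)=\ell\big(\n\cT(\rho,u)\big).
\end{equation}
This is the step that requires $n=2$. We apply it to
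\[
\sigma^1=\p_1u^1-\p_2u^2,\qquad\sigma^2=\p_2u^1+\p_1u^2 .
\]
These two quantities determine the full gradient, since
\begin{equation}\label{e:recover}
\Delta u^1=\p_1\sigma^1+\p_2\sigma^2,\qquad\Delta u^2=\p_1\sigma^2-\p_2\sigma^1 .
\end{equation}
The source in \eqref{e:e} equals $2\det\n u$.

$\bullet$ (\emph{Dyadic blocks}). Fix a smooth radial $\chi\ge0$ equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Let $\la_j=2^j$, and let $P_j$ be the Fourier multiplier $\chi(\xi/\la_j)$. For $j<0$, $P_jf$ is the mean of $f$. For $j\ge0$ put
\[
f_j=\Delta_jf=(P_j-P_{j-1})f,\qquad\widetilde f_j=(P_{j+2}-P_{j-3})f,
\]
and set $f_j=0$ for $j<0$. These are convolutions over $\R^2$ with kernels $K_j=\la_j^2K(\la_j\cdot)$ and $\widetilde K_j=\la_j^2\widetilde K(\la_j\cdot)$. Here $K$ and $\widetilde K$ are even Schwartz functions whose Fourier transforms vanish near the origin. Note that $\Delta_j\widetilde f_j=f_j$.

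For $s>0$ we use the H\"older--Zygmund norm $|f|_{C^s}=|f|_\infty+\sup_j\la_j^s|f_j|_\infty$. Bernstein's inequalities \cite[Ch.~2]{BCD} are used without comment.

$\bullet$ (\emph{Bounds on the commutator}). For $\la>0$ write $\phi=\phi^{\rm near}_\la+\phi^{\rm far}_\la$ with $\phi^{\rm near}_\la(z)=\chi(\la z)\phi(z)$, and let $\cT=\cT^{\rm near}+\cT^{\rm far}$ be the corresponding splitting of \eqref{e:T}. For $0\le\theta<\alpha$ we have
\begin{equation}\label{e:moments}
\begin{split}
\int|z|^{1+\theta}\phi^{\rm near}_\la\dd z&\lesssim\la^{\alpha-1-\theta},\\
\int|z|^\theta\big(\phi^{\rm far}_\la+|z||\n\phi^{\rm far}_\la|\big)\dd z&\lesssim\la^{\alpha-\theta}.
\end{split}
\end{equation}

\begin{lemma}\label{l:T}
Let $f,g$ be smooth and periodic, and let $j\ge0$.
\begin{enumerate}
\item[(a)] $|\cT(f_j,g)|_\infty\lesssim\la_j^{\alpha-1}|f_j|_\infty|\n g|_\infty$.
\item[(b)] $|\Delta_j\cT(f,\widetilde g_j)-\cT(f,g_j)|_\infty\lesssim\la_j^{\alpha-\beta}[f]_\beta|\widetilde g_j|_\infty$.
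\item[(c)] $\big|\Delta_j\big(\n\cT(f,g)-\cL(f\n g)\big)\big|_\infty\lesssim\la_j^{\alpha-\beta}[f]_\beta|\n g|_\infty$.
\item[(d)] If $f\ge c_0$ and $g_j(x)=|g_j|_\infty$, then $\cT(f,g_j)(x)\le-c\la_j^\alpha|g_j|_\infty$, with $c>0$ depending only on $c_0$ and $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\la=\la_j$.

(a) The near part is bounded directly by \eqref{e:moments}. For the far part, write $f_j=\n\cdot h$ with $h=\n\Delta^{-1}f_j$, so that $|h|_\infty\lesssim\la^{-1}|f_j|_\infty$. Then
\[
\cT^{\rm far}(f_j,g)(x)=-\int h(x+z)\cdot\n_z\big(\phi^{\rm far}_\la(z)\,\delta_zg(x)\big)\dd z,
\]
and \eqref{e:moments} applies again.

(b) The difference at $x$ equals
\[
\iint K_j(y)\phi(z)\big(f(x-y+z)-f(x+z)\big)\,\delta_z\widetilde g_j(x-y)\dd z\dd y .
\]
Bound the increment of $f$ by $[f]_\beta|y|^\beta$, and that of $\widetilde g_j$ by $C\min\{1,\la|z|\}|\widetilde g_j|_\infty$.

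(c) Fix $x$. The expression vanishes when $f$ is constant, so we may assume $f(x)=0$. By homogeneity we may also assume $[f]_\beta\le1$ and $|\n g|_\infty\le1$. Thus $|f(y)|\le|y-x|^\beta$.

Since $\cL K$ is a Schwartz function,
\[
|\Delta_j\cL(f\n g)(x)|\le\int|\cL K_j(x-y)|\,|y-x|^\beta\dd y\lesssim\la^{\alpha-\beta}.
\]
Next, \eqref{e:moments} gives
\[
|\cT^{\rm near}(f,g)(y)|\lesssim\la^{\alpha-1}\big(\la^{-1}+|y-x|\big)^\beta .
\]
Differentiating $\cT^{\rm far}(f,g)(y)=\int\phi^{\rm far}_\la(y'-y)f(y')(g(y')-g(y))\dd y'$ in $y$, and using $\beta<\alpha$, we also get
\[
|\n\cT^{\rm far}(f,g)(y)|\lesssim\la^{\alpha}\big(\la^{-1}+|y-x|\big)^\beta .
\]
Integrate the first bound against $|\n K_j(x-y)|$ and the second against $|K_j(x-y)|$. Each contributes $O(\la^{\alpha-\beta})$.

(d) All increments $\delta_zg_j(x)$ are non-positive. Write $g_j=\n\cdot h$ as in (a) and integrate by parts. For any $\mu>0$,
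\[
-\cT(f,g_j)(x)\ge c_0\int\phi^{\rm far}_\mu(z)\big(g_j(x)-g_j(x+z)\big)\dd z\ge c_0\big(c'\mu^\alpha-C\mu^{1+\alpha}\la^{-1}\big)|g_j|_\infty .
\]
Take $\mu$ to be a small multiple of $\la$.
\end{proof}

\section{Proof of the main results}

In Sections \ref{s:high} and \ref{s:low} we fix a time $t_1<T_*$ and a number $S\ge1$ such that
\begin{equation}\label{e:S}
|\n u(\cdot,t)|_\infty\le S,\qquad0\le t\le t_1 .
\end{equation}
All estimates there hold on $[0,t_1]$, with constants independent of $S$ and $t_1$.

\subsection{Frequencies above the dissipative scale}\label{s:high}

The first lemma says that well above the frequency $S^{1/\alpha}$ the velocity gradient is as regular as the density. We state it for a general exponent $s$, because it will also give the higher derivatives.

\begin{lemma}\label{l:high}
Let $0<s\le\kappa$, and suppose that $|\rho(\cdot,t)|_{C^s}\le M_s$ on $[0,t_1]$. Then for all $j\ge0$,
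\begin{equation}\label{e:high}
\la_j|u_j(\cdot,t)|_\infty\le CS\left[\Big(\frac{S^{1/\alpha}}{\la_j}\Big)^{\kappa}+\la_j^{-s}\right],
\end{equation}
where $C$ depends also on $M_s$.
\end{lemma}

\begin{proof}
Let $m_j(t)$ be the largest sup norm of a component of $u_j(\cdot,t)$. We have
\[
\p_tu_j+u\cdot\n u_j-\cT(\rho,u_j)=R_j+R_j',
\]
where
\[
R_j=u\cdot\n u_j-\Delta_j(u\cdot\n u),\qquad R_j'=\Delta_j\cT(\rho,u)-\cT(\rho,u_j).
\]

In $R_j$, split the advecting field as $P_{j-4}u+\sum_{k\ge j-3}u_k$. Consider the contribution of $P_{j-4}u$. By the location of the spectra, the advected field may be replaced by $\widetilde u_j$. This leaves a commutator of $\Delta_j$ with a Lipschitz function, of size $O(S|\widetilde u_j|_\infty)$. The remaining contribution is $O(S\sum_{k\ge j-3}m_k)$ by \eqref{e:S}.

In $R_j'$, split $\rho=P_{j-4}\rho+\sum_{k\ge j-3}\rho_k$. As before, $\Delta_j\cT(P_{j-4}\rho,u)=\Delta_j\cT(P_{j-4}\rho,\widetilde u_j)$, so Lemma \ref{l:T}(b) applies to the first part. Lemma \ref{l:T}(a) bounds the rest by
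\[
CS\sum_{k\ge j-3}\la_k^{\alpha-1}|\rho_k|_\infty\lesssim S\la_j^{\alpha-1-s}.
\]

The function $m_j$ is Lipschitz in time. Evaluate the equation at a point where $m_j$ is attained and use Lemma \ref{l:T}(d). For almost every $t$,
\begin{equation}\label{e:mj}
\ddt m_j+c\la_j^\alpha m_j\le C\big(S+\la_j^{\alpha-\beta}\big)\sum_{k\ge j-3}m_k+CS\la_j^{\alpha-1-s}.
\end{equation}

Let $B\ge1$ be a constant to be chosen, and put
\[
N_0=(BS)^{1/\alpha},\qquad h_j=(N_0/\la_j)^\kappa+\la_j^{-s},\qquad X=\sup_{j\ge0,\ t\le t_1}\frac{\la_jm_j(t)}{h_j}.
\]
Then $X$ is finite, because $u$ is smooth on $[0,t_1]$. Moreover $\sum_{k\ge j-3}m_k\le CXh_j/\la_j$, with $C$ independent of $B$.

If $\la_j\le N_0$, then $h_j\ge1$, so $\la_jm_j\le CSh_j$. If $\la_j>N_0$, then $S\la_j^{-\alpha}\le B^{-1}$ and $\la_j^{-\beta}\le B^{-\beta/\alpha}$. Integrating \eqref{e:mj} then gives
\[
\la_jm_j(t)\le\la_jm_j(0)+C\big(B^{-1}+B^{-\beta/\alpha}\big)Xh_j+CS\la_j^{-s}.
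\]
Since $\la_jm_j(0)\lesssim\la_j^{-s}$, the two cases together yield
\[
X\le CS+C\big(B^{-1}+B^{-\beta/\alpha}\big)X .
\]
Choose $B$ so large that the last term is at most $X/2$. This proves \eqref{e:high}.
\end{proof}

We now fix $\e\in(0,1)$ and choose the splitting frequency $N=2^J$ by
\begin{equation}\label{e:N}
N\le S^{(1+\e)/\alpha}<2N .
\end{equation}
Until the end of Section \ref{s:low} we assume that $S$ exceeds a large constant. In particular $S\le N^\alpha$.

Apply Lemma \ref{l:high} with $s=\beta$ and $\kappa=\beta(1+\e)/\e$. For $\la_j\ge N/2$,
\[
\big(S^{1/\alpha}/\la_j\big)^\kappa\lesssim N^{-\beta}(N/\la_j)^\kappa\lesssim\la_j^{-\beta}.
\]
Therefore
\begin{equation}\label{e:tail}
\la_j|u_j|_\infty\lesssim S\la_j^{-\beta}\qquad\text{for }\la_j\ge N/2 .
\end{equation}

\subsection{The filtered strain}\label{s:low}

Let $\sigma=\ell(\n u)$ be one of $\sigma^1,\sigma^2$, and set
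\[
P=P_J,\qquad r=P\rho,\qquad v=Pu,\qquad w=P\sigma=\ell(\n v).
\]
Since $|r-\rho|_\infty\lesssim N^{-\beta}$ and $N$ is large, we have
\begin{equation}\label{e:r}
c_0/2\le r\le C,\qquad|\delta_zr|\lesssim\min\{|z|^\beta,\ N^{1-\beta}|z|\}.
\end{equation}

\begin{lemma}[The filtered system]\label{l:filter}
The filtered quantities satisfy
\begin{equation}\label{e:filter}
r_t+\n\cdot(vr)=G,\qquad w_t+\n\cdot(vw)=\cL(rw)+F .
\end{equation}
Here $F$ and $G$ have zero mean, their blocks vanish for $\la_j>8N$, and
\begin{equation}\label{e:FG}
|G_j|_\infty\lesssim\la_j^{\alpha-\beta},\qquad|F_j|_\infty\lesssim S\la_j^{\alpha-\beta}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\pi(f,g)=P(fg)-Pf\,Pg$. Applying $P$ to the mass equation and to \eqref{e:sigma} gives \eqref{e:filter} with
\begin{align*}
G&=-\n\cdot\pi(u,\rho),\\
F&=-\n\cdot\pi(u,\sigma)+\cL\pi(\rho,\sigma)+P\,\ell\big(\n\cT(\rho,u)-\cL(\rho\n u)\big).
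\end{align*}
These functions have zero mean and spectrum in $|\xi|\le4N$, so only $\la_j\le8N$ needs to be considered. The last term of $F$ obeys \eqref{e:FG} by Lemma \ref{l:T}(c).

The value $\pi(f,g)(x)$ does not change when $f$ is replaced by $f-f(x)$. Hence
\begin{equation}\label{e:pi}
|\pi(f,g)|_\infty\lesssim N^{-\theta}[f]_\theta|g|_\infty,\qquad0<\theta\le1 .
\end{equation}
In particular $|\Delta_j\cL\pi(\rho,\sigma)|_\infty\lesssim\la_j^\alpha N^{-\beta}S\lesssim S\la_j^{\alpha-\beta}$.

For the two fluxes write $g=g^\flat+g^\sharp$ with $g^\flat=P_{J-2}g$, and likewise for $u$. The product $u^\flat g^\flat$ has spectrum in $|\xi|\le N$, so $\pi(u^\flat,g^\flat)=0$. Therefore, by \eqref{e:pi} with $\theta=1$,
\[
|\pi(u,g)|_\infty\le|\pi(u,g^\sharp)|_\infty+|\pi(u^\sharp,g^\flat)|_\infty\lesssim\frac SN|g^\sharp|_\infty+|u^\sharp|_\infty|g|_\infty .
\]
By \eqref{e:tail} and \eqref{e:H},
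\[
|u^\sharp|_\infty\lesssim SN^{-1-\beta},\qquad|\sigma^\sharp|_\infty\lesssim SN^{-\beta},\qquad|\rho^\sharp|_\infty\lesssim N^{-\beta}.
\]
Using $S\le N^\alpha$, we obtain
\[
|\pi(u,\rho)|_\infty\lesssim N^{\alpha-1-\beta},\qquad|\pi(u,\sigma)|_\infty\lesssim SN^{\alpha-1-\beta}.
\]
The divergence costs a factor $\la_j$. Since $\alpha-1-\beta<0$, we have $\la_jN^{\alpha-1-\beta}\lesssim\la_j^{\alpha-\beta}$ for $\la_j\le8N$. This proves \eqref{e:FG}.
\end{proof}

The two equations in \eqref{e:filter} have the same left side, so the compression $\n\cdot v$ disappears from the equation for
\[
b=w/r,\qquad|b|_\infty\lesssim S .
\]
Fix an even integer $p\ge4$. Put $W(x,z)=b(x)^{p-2}+b(x+z)^{p-2}$ and
\[
E=\int_{\T^2}r\,b^p\dd x,\qquad\cD=\int_{\T^2}\int_{\R^2}\phi(z)W(x,z)|\delta_zb(x)|^2\dd z\dd x .
\]

\begin{lemma}[Energy inequality]\label{l:energy}
On $[0,t_1]$,
\begin{equation}\label{e:energy}
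\ddt E+c\,\cD\le CS^2N^{\alpha-2\beta}E^{1-2/p}.
\end{equation}
\end{lemma}

\begin{proof}
From \eqref{e:filter} we get $r(b_t+v\cdot\n b)=\cL(r^2b)+F-bG$. Hence
\begin{equation}\label{e:dE}
\ddt E=p\int b^{p-1}\cL(r^2b)\dd x+p\int Fb^{p-1}\dd x-(p-1)\int Gb^p\dd x .
\end{equation}
We use the elementary inequalities
\begin{equation}\label{e:elem}
\begin{gathered}
\delta_z(b^{p-1})\,\delta_zb\ge\tfrac12W|\delta_zb|^2,\\
|\delta_z(b^{p-1})|\lesssim W|\delta_zb|,\qquad|\delta_z(b^p)|\lesssim SW|\delta_zb| .
\end{gathered}
\end{equation}
For each $z$, H\"older's inequality gives $\int_{\T^2}W(x,z)\dd x\lesssim E^{1-2/p}$. So for any $a=a(z)\ge0$, the Cauchy--Schwarz inequality in $(x,z)$ yields
\begin{equation}\label{e:CS}
\iint a(z)W|\delta_zb|\dd z\dd x\lesssim\Big(\int\frac{a^2}{\phi}\dd z\Big)^{1/2}E^{\frac12-\frac1p}\,\cD^{1/2}.
\end{equation}
Set $H=N^{\alpha/2-\beta}$.

For the first term in \eqref{e:dE}, symmetrize and expand the increment of $r^2b$:
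\[
\int b^{p-1}\cL(r^2b)\dd x=-\frac12\iint\phi\,\delta_z(b^{p-1})\big[r(x+z)^2\,\delta_zb+b(x)\,\delta_z(r^2)\big]\dd z\dd x .
\]
The first summand contributes at most $-c\cD$, by \eqref{e:r} and \eqref{e:elem}. For the second use $|b|\lesssim S$ and \eqref{e:CS} with $a=\phi\min\{|z|^\beta,N^{1-\beta}|z|\}$. By \eqref{e:beta},
\[
\int\phi(z)\min\{|z|^{2\beta},N^{2-2\beta}|z|^2\}\dd z\lesssim N^{\alpha-2\beta}=H^2 .
\]
So this summand is $O(SHE^{1/2-1/p}\cD^{1/2})$.

For the other two terms, recall that $\widetilde K_j$ is even and has zero integral. Thus for any smooth $g$,
\[
\Big|\int F_jg\dd x\Big|=\Big|\int F_j\widetilde g_j\dd x\Big|\le|F_j|_\infty\iint|\widetilde K_j(z)|\,|\delta_zg(x)|\dd z\dd x,
\]
and the same holds for $G_j$. By scaling, $\int\widetilde K_j^2/\phi\dd z=C\la_j^{-\alpha}$. Take $g=b^{p-1}$ for $F$ and $g=b^p$ for $G$. Then \eqref{e:FG}, \eqref{e:elem} and \eqref{e:CS} give
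\[
\Big|\int Fb^{p-1}\dd x\Big|+\Big|\int Gb^p\dd x\Big|\lesssim S\sum_{\la_j\le8N}\la_j^{\frac\alpha2-\beta}\,E^{\frac12-\frac1p}\cD^{1/2}\lesssim SHE^{\frac12-\frac1p}\cD^{1/2}.
\]
Young's inequality completes the proof.
\end{proof}

The dissipation is superlinear in $E$, because $rb$ is a derivative of a bounded function.

\begin{lemma}[Enhanced dissipation]\label{l:enhance}
We have $\cD\ge cE^{1+\alpha/p}$.
\end{lemma}

\begin{proof}
Let $\psi\ge0$ be smooth and compactly supported with integral one, and let $\psi_R=R^{-2}\psi(\cdot/R)$ for $R>0$. Since $rb=\ell(\n(v-\bar u))$, integration by parts and \eqref{e:align} give
\[
\Big|\int\psi_R(z)r(x+z)b(x+z)\dd z\Big|\le\frac CR .
\]
Write $b(x+z)=b(x)+\delta_zb(x)$ and use \eqref{e:r}. Since $\int\psi_R^2/\phi\dd z=CR^\alpha$, we obtain
\[
|b(x)|\le C_1R^{\alpha/2}\Big(\int\phi(z)|\delta_zb(x)|^2\dd z\Big)^{1/2}+\frac{C_1}R .
\]
If $b(x)\ne0$, choose $R=2C_1/|b(x)|$. It follows that $\int\phi|\delta_zb(x)|^2\dd z\ge c|b(x)|^{2+\alpha}$. Hence $\cD\ge c\int|b|^{p+\alpha}\dd x$, and H\"older's inequality finishes the proof.
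\end{proof}

It remains to return from $E$ to the Lipschitz norm. Let $E^1,E^2$ be the energies corresponding to $\sigma^1,\sigma^2$, and let
\[
Y(t)=\max_{i=1,2}E^i(t)^{1/p}.
\]
By \eqref{e:recover}, each block $\n v_j$ is obtained from $P\sigma^1$ and $P\sigma^2$ by smooth multipliers of order zero supported at frequency $\la_j$. So $|\n v_j|_\infty\lesssim\la_j^{2/p}Y$. Summing over $j\le J+1$, and using \eqref{e:tail} for $u-v$, we find
\begin{equation}\label{e:back}
|\n u(\cdot,t)|_\infty\le CN^{2/p}Y(t)+CSN^{-\beta}.
\end{equation}
Introduce the exponents
\[
\eta=\frac{2(1+\e)}{p\alpha},\qquad\zeta=(1+\e)\Big(1-\frac{2\beta}\alpha\Big).
\]
By \eqref{e:N}, $N^{2/p}\le S^\eta$ and $N^{\alpha-2\beta}\le S^\zeta$. For large $S$, the last term of \eqref{e:back} is at most $S/2$. Thus
\begin{equation}\label{e:lower}
|\n u(\cdot,t_1)|_\infty=S\quad\Longrightarrow\quad Y(t_1)\ge cS^{1-\eta}.
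\end{equation}

\subsection{Main theorem --- step 1: the Lipschitz bound}

\begin{lemma}\label{l:Lip}
Under the assumptions of Theorem \ref{t:main}, $\sup_{t<T_*}|\n u(\cdot,t)|_\infty<\infty$.
\end{lemma}

\begin{proof}
The inequality $\beta>\alpha(1-\alpha)/2$ is equivalent to $1-2\beta/\alpha<\alpha$. We may therefore fix $\e$ so small that $\zeta<\alpha$, and then $p$ so large that
\begin{equation}\label{e:gap}
\frac{2+\zeta}{2+\alpha}<1-\eta .
\end{equation}
Suppose that $|\n u|_\infty$ is unbounded. For each large $S$, let $t_1$ be the first time at which $|\n u|_\infty=S$. Then \eqref{e:S} holds. By Lemmas \ref{l:energy} and \ref{l:enhance}, each of the two energies satisfies
\[
\ddt E\le E^{1-2/p}\Big(CS^{2+\zeta}-cE^{(2+\alpha)/p}\Big)\qquad\text{on }[0,t_1].
\]
Also $Y(0)\lesssim|\n u_0|_\infty$, uniformly in $N$. It follows that
\[
Y(t_1)\le CS^{\frac{2+\zeta}{2+\alpha}} .
\]
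For large $S$ this contradicts \eqref{e:lower}, in view of \eqref{e:gap}.
\end{proof}

\subsection{Main theorem --- step 2: higher derivatives and flocking}

The next lemma needs no lower bound on $\beta$ other than $\beta>0$.

\begin{lemma}\label{l:boot}
Assume \eqref{e:H} and $\sup_{t<T_*}|\n u(\cdot,t)|_\infty<\infty$. Then $T_*=\infty$ and \eqref{e:flock} holds.
\end{lemma}

\begin{proof}
Suppose that $\rho$ is bounded in $C^s$ on $[0,T_*)$ for some $s>0$. This is true for $s=\beta$. Apply Lemma \ref{l:high} with $\kappa=s$ and with $S$ equal to a fixed bound for $|\n u|_\infty$. It shows that $u$ is bounded in $C^{1+s}$ on $[0,T_*)$. Interpolating with \eqref{e:align}, for every $0<s'<s$ there is $\gamma'>0$ such that
\begin{equation}\label{e:decay}
|u(\cdot,t)-\bar u|_{C^{1+s'}}\le Ce^{-\gamma't}.
\end{equation}
Write \eqref{e:e} as
\[
e_t+u\cdot\n e=-e\,\n\cdot u+2\det\n u .
\]
The space $C^{s'}$ is an algebra, so the standard H\"older estimate for transport equations \cite[Theorem 3.14]{BCD} gives
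\[
|e(t)|_{C^{s'}}\le C\Big(|e(0)|_{C^{s'}}+\int_0^t|\n u|_{C^{s'}}^2\dd\tau\Big)\exp\Big(C\int_0^t|\n u|_{C^{s'}}\dd\tau\Big).
\]
By \eqref{e:decay} the right side is bounded uniformly in time. Hence $\Lambda^\alpha\rho=\n\cdot u-e$ is bounded in $C^{s'}$, and $\rho$ is bounded in $C^{s'+\alpha}$.

Taking $s'\ge s-\alpha/2$, we gain at least $\alpha/2$ derivatives at each step. Thus $\rho$ and $u$ are bounded in every $C^s$ on $[0,T_*)$, and \eqref{e:decay} holds for every $s'$. Since $\rho\ge c_0$, the continuation criterion gives $T_*=\infty$.

Finally, let $\rho^*(x,t)=\rho(x+t\bar u,t)$ and $u^*(x,t)=u(x+t\bar u,t)-\bar u$. Then $\p_t\rho^*=-\n\cdot(\rho^*u^*)$, which decays exponentially in every $C^k$. So $\rho^*$ converges exponentially fast in every $C^k$ to a smooth limit $\rho_\infty\ge c_0$. Together with \eqref{e:decay}, this is \eqref{e:flock}.
\end{proof}

Lemmas \ref{l:Lip} and \ref{l:boot} prove Theorem \ref{t:main}.

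\subsection{Exclusion of the self-similar rate}

\begin{proof}[Proof of Theorem \ref{t:rate}]
Let $S_*(t)=\max_{s\le t}|\n u(\cdot,s)|_\infty$. Since $T_*<\infty$, Lemma \ref{l:boot} shows that $S_*(t)\to\infty$ as $t\to T_*$.

It suffices to treat $\nu>0$. As $\e\to0$ and $p\to\infty$, we have $\eta\to0$ and
\[
\theta:=\frac{\zeta+2\eta}{1-2\eta}\longrightarrow\frac{\alpha-2\beta}{\alpha}.
\]
So we can fix $\e$ and $p$ with $\eta<1/2$ and $\nu<1/\theta$.

Take $t_0$ close to $T_*$, and define $S$ by $S^{1-2\eta}=S_*(t_0)$. Then $S>S_*(t_0)$, and there is a first time $t_1\in(t_0,T_*)$ at which $|\n u|_\infty=S$. The estimates of Sections \ref{s:high} and \ref{s:low} hold on $[0,t_1]$. At the two ends of $[t_0,t_1]$ we have
\[
Y(t_0)\lesssim S_*(t_0)=S^{1-2\eta},\qquad Y(t_1)\ge cS^{1-\eta},
\]
the second by \eqref{e:lower}. Dropping $\cD$ in \eqref{e:energy} and integrating gives
\[
Y(t_1)^2\le Y(t_0)^2+C(t_1-t_0)S^{2+\zeta}.
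\]
For large $S$ the term $Y(t_0)^2$ is absorbed on the left. Hence
\[
T_*-t_0>t_1-t_0\ge cS^{-\zeta-2\eta}=cS_*(t_0)^{-\theta}.
\]
That is, $S_*(t_0)\ge c(T_*-t_0)^{-1/\theta}$. Since $\nu<1/\theta$, the stated bound follows for $t_0$ close to $T_*$. The last assertion of the theorem follows because $\alpha/(\alpha-2\beta)>1$.
\end{proof}

\end{document}
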